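# Global asymptotic stability up to the Hopf bifurcation for a state-dependent delay differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp global stability theorem for the state-dependent delay differential equation (DDE) $\dot u(t)=\mu u(t)+\sigma u(t-a-cu(t))$. For $\sigma\le\mu\le-4/a$ the steady state is globally asymptotically stable if and only if $(\mu,\sigma)$ lies in the closure of the linear stability region. Previous Lyapunov-Razumikhin results, local or global, reach only a thin slice of these parameters. Our main technique is a change of variables after which a periodic solution and its delayed copy have the same distribution. This yields two exact energy identities, which exclude periodic solutions of every amplitude.

We also show that some restriction on $\mu$ is necessary. As $\mu\to0^-$ the threshold for global stability is $\sigma=-1/a$, whereas the threshold for linear stability is $\sigma=-\pi/(2a)$.

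## 1. Introduction

We consider the state-dependent DDE

$$
\begin{cases}\dot u(t)=\mu u(t)+\sigma u(t-a-cu(t)), & t\ge0,\\ u(t)=\varphi(t), & t\le 0,\end{cases}\tag{1.1}
$$

with $a>0$ and $c\neq0$, and ask when its steady state $u=0$ attracts all solutions.

Equation (1.1) goes back to Mallet-Paret and Nussbaum [11, 12], who studied its sawtooth-shaped periodic solutions for large negative $\mu$. Kozyreff and Erneux [8] described the onset of these oscillations by asymptotic methods. Győri and Hartung [3] showed that the steady state is locally exponentially stable in the same parameter region $\Sigma_\star$ as for constant delay. That result gives no information about large solutions.

Humphries and Magpantay [5] developed Lyapunov-Razumikhin techniques for state-dependent DDEs. Their main result for (1.1), Theorem 4.7 of [5], gives asymptotic stability in certain subsets of $\Sigma_\star$, together with a ball contained in the basin of attraction. In [10] they obtained numerically verifiable conditions for global asymptotic stability, which hold in most of the same subsets when $\mu<0$. These are the strongest global results we know for (1.1).

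Both papers leave out almost all of the delay-dependent part of $\Sigma_\star$ when $\mu$ is large and negative. As explained in [5], solutions then have steep fronts, and pointwise bounds on derivatives become ineffective. We settle this regime by proving the following (Theorem 4.6).

> *Let $\sigma\le\mu<0$, and suppose that $\mu\le-4/a$ or $\sigma/\mu\le 25/21$. Then the steady state of (1.1) is globally asymptotically stable if and only if $(\mu,\sigma)\in\overline{\Sigma_\star}$.*

This includes the Hopf curve itself, where linearisation is inconclusive. It is an analogue for (1.1) of Wright's conjecture, whose proof by van den Berg and Jaquette [1] is computer-assisted. The constants in our proof can be checked by hand.

In Section 2 we collect basic properties of (1.1). In Section 3 we show that if global stability fails, there is a slowly oscillating periodic solution. This step uses the non-crossing argument of Kaplan and Yorke [6], which was developed for state-dependent delays in [11], by Krisztin and Arino [9], and by Kennedy [7]. The idea is theirs, and we include a direct proof of the version we need.

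Section 4 contains the new argument, which excludes these periodic solutions. Bounding periods from below by Wirtinger's inequality is classical (see [2]). Here we apply it to two different energy identities, combined so that their cubic terms cancel. The first Fourier coefficient of the equation, with an a priori bound proved in Appendix A, then gives an incompatible upper bound on the period.

In Section 5 we compare the resulting stability region with earlier ones. In Section 6 we prove that local stability does not imply global stability when $\mu<0$ is small, as was observed numerically in [10] (see also [4]). Section 7 states what remains open.

## 2. Model equation properties

Changing the signs of both $u$ and $c$ leaves (1.1) unchanged, so we take $c>0$. We name the parameter regions as in [5].

**Definition 2.1.** The open region $\Sigma_\star$ is bounded by the half-line $\{(s,-s):s\le1/a\}$ and the Hopf curve $\{(s\cot as,-s\csc as):0<s<\pi/a\}$. It consists of the cone $\Sigma_\Delta=\{|\sigma|<-\mu\}$, the wedge $\Sigma_w=\Sigma_\star\cap\{\sigma\le\mu<0\}$ and the cusp $\Sigma_c=\Sigma_\star\cap\{\mu\ge0\}$.

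Global stability in the cone is proved in [10], and we assume from now on that $\sigma\le\mu<0$. Multiplying $t$ by $|\sigma|$ and $u$ by $c|\sigma|$ turns (1.1) into

$$
\dot u(t)=-\kappa u(t)-u(\alpha_u(t)),\qquad \alpha_u(t)=t-A-u(t),\tag{2.1}
$$

where $\kappa=\mu/\sigma\in(0,1]$ and $A=a|\sigma|$. Write $\kappa=\cos\theta$ and $\omega=\sin\theta$ with $\theta\in[0,\pi/2)$. Putting $as=\pi-\theta$ in Definition 2.1 shows that $(\mu,\sigma)\in\overline{\Sigma_\star}$ exactly when

$$
\omega A\le\pi-\theta .\tag{2.2}
$$

**Definition 2.2.** An initial function $\varphi$ is *admissible* if it is continuous on $(-\infty,0]$ and $\varphi\ge-A$. The steady state is *globally asymptotically stable* if it is Lyapunov stable in the supremum norm and every solution with an admissible initial function tends to $0$.

The condition $\varphi\ge -A$ is the one used in [5, 10] to keep the delay nonnegative. We need the following case of [5, Theorem 3.3].

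**Theorem 2.3.** *For admissible $\varphi$, equation (2.1) has a solution on $[0,\infty)$, which is unique if $\varphi$ is locally Lipschitz. Every solution satisfies $-A<u(t)<\max\{A/\kappa,\varphi(0)\}$ for $t>0$.*

It follows that $\dot u\le A-\kappa u$, so $\limsup_{t\to\infty} u(t)\le A/\kappa$. Let $\mathcal B$ be the set of solutions defined on all of $\mathbb R$ with values in $[-A,A/\kappa]$. By the Arzelà-Ascoli theorem $\mathcal B$ is compact under locally uniform convergence. Likewise, for any solution $u$ and any $t_n\to\infty$, a subsequence of $u(t_n+\cdot)$ converges to an element of $\mathcal B$.

Let $m_*$ and $M_*$ be the least and greatest values taken by elements of $\mathcal B$. We will often use that

$$
u(\alpha_u(t))=-\kappa u(t)\quad\text{whenever }\dot u(t)=0.\tag{2.3}
$$

**Lemma 2.4.**

(A) *Every $v\in\mathcal B$ satisfies $-A<v<A/\kappa$ and $\dot v<1$. Thus $\alpha_v$ is an increasing diffeomorphism of $\mathbb R$ with $\alpha_v(t)<t$.*

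(B) *If $\mathcal B=\{0\}$, the steady state is globally asymptotically stable.*

(C) *If $\mathcal B\ne\{0\}$, then $m_*<0<M_*$ and $A>1$.*

*Proof.* (A) By (2.3), $v$ cannot have an extremum with value $-A$, and then it cannot have one with value $A/\kappa$. The function $w=1-\dot v=\dot\alpha_v$ satisfies

$$
\dot w=\kappa(1-w)+(1-w\circ\alpha_v)\,w,\tag{2.4}
$$

so $\dot w>0$ at every zero of $w$. If $w(t_0)\le0$, then $w<0$ on $(-\infty,t_0)$, and $v$ is unbounded.

(B) Convergence to $0$ follows from the compactness noted above. If Lyapunov stability failed, there would be $\varepsilon>0$ and solutions $u_n$ with $\sup|\varphi_n|\to0$ and $|u_n(t_n)|=\varepsilon$. Since $|u_n(t)|\le e^{2t}\sup|\varphi_n|$, we have $t_n\to\infty$. A limit of $u_n(t_n+\cdot)$ is then a nonzero element of $\mathcal B$.

(C) By (2.3), $m_*\le-\kappa M_*$ and $M_*\ge-\kappa m_*$, which gives the signs. Take $v\in\mathcal B$ with $v(0)=M_*$. By (2.3) its last negative zero lies in $(-A-M_*,0)$, and from there until time $0$ we have $\dot v<|m_*|$. Hence $M_*<|m_*|(A+M_*)$. In the same way $|m_*|<M_*(A-|m_*|)$. Dividing both inequalities by $M_*|m_*|$ and adding gives $A>1$. ∎

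## 3. Reduction to periodic solutions

We compare the elements of $\mathcal B$ with one solution that starts above all of them. The difference $d=u-v$ of two $C^1$ solutions of (2.1) satisfies

$$
\dot d(t)=p(t)d(t)-b(t)d(\alpha(t)),\tag{3.1}
$$

with $\alpha=\alpha_u$, $b=1$ and $p=-\kappa+\int_0^1\dot v(\alpha_v-sd)\,ds$. The derivative $d=\dot u$ also satisfies (3.1), with $p=-\kappa$ and $b=1-\dot u$.

**Lemma 3.1.** *Let $p,b,\alpha$ be continuous on $[0,\infty)$, with $b>0$, $\alpha$ strictly increasing and $\alpha(t)<t$. Let $d\in C(\mathbb R)$ have no zero in $(-\infty,0]$ and satisfy (3.1) for $t\ge0$. Then all zeros of $d$ are simple, and consecutive zeros $t'<t''$ satisfy $\alpha(t'')>t'$.*

*Proof.* The derivative of $D=d\exp(-\int_0^tp)$ has the sign of $-d\circ\alpha$. Let $t'$ be a zero such that $d\ne0$ on $[\alpha(t'),t')$, as is the case for the first zero. Then $\dot D$ has a fixed nonzero sign for $t\ge t'$ as long as $\alpha(t)<t'$. So $t'$ is simple, and the next zero $t''$ has $\alpha(t'')>t'$. The argument now repeats at $t''$. The zeros obtained cannot accumulate, because $\alpha(t)<t$. ∎

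Choose a $C^1$ initial function with $\dot\varphi<0$, $\varphi(0)=A/\kappa$ and $\dot\varphi(0)=-A-\varphi(-A-A/\kappa)$. Let $U$ be the corresponding solution. Then $U\in C^1(\mathbb R)$, and $U(t)<A/\kappa$ for $t>0$. Equation (2.4) holds for $U$ when $t\ge0$, and shows that $\dot U<1$ everywhere. Hence Lemma 3.1 applies, with $\alpha=\alpha_U$, to each of

$$
\dot U,\qquad U-v\quad(v\in\mathcal B),\qquad U-U(\cdot+s)\quad(s>0).\tag{3.2}
$$

**Lemma 3.2.** *Let $s_n\to\infty$ and $\tilde s_n>s_n$, and suppose $U(s_n+\cdot)\to v$ and $U(\tilde s_n+\cdot)\to\tilde v$ locally uniformly. If $v(0)=\tilde v(0)$ and $\dot v(0)=\dot{\tilde v}(0)$, then $v=\tilde v$.*

*Proof.* Let $d=v-\tilde v$, $\alpha=\alpha_v$, $t_1=\alpha(0)$ and $t_2=\alpha(t_1)$, and define $D$ as in the previous proof. By (3.1), $D(t_1)=D(0)=0$. So $\dot D$ has zero integral over $[t_1,0]$, and $d$ either vanishes on $[t_2,t_1]$ or takes both signs there. In the first case $d\equiv0$, by stepping forwards and backwards in (3.1).

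In the second case we may suppose that $D(r_1)<0<D(r_2)$ with $t_2<r_1<r_2<t_1$. There are then $r_3\in(r_1,r_2)$ and $r_4\in(r_2,t_1)$ with $\dot D(r_3)>0>\dot D(r_4)$. So $d$ has signs $-,+,-$ at the points $\alpha(r_3)<\alpha(r_4)<r_1$, which all lie in $(\alpha(r_1),r_1]$. For large $n$ the function $U-U(\cdot+\tilde s_n-s_n)$ therefore has two zeros in $(\alpha_U(t),t)$, where $t=s_n+r_1$. This contradicts Lemma 3.1. ∎

**Theorem 3.3.** *If $\mathcal B\ne\{0\}$, there is a nonconstant $v\in\mathcal B$ with a period $T>0$, and a time $T_1\in(0,T)$, such that*

$$
\dot v\le0\ \text{ on }[0,T_1],\qquad \dot v\ge0\ \text{ on }[T_1,T],\qquad \alpha_v(T_1)\ge0,\qquad\alpha_v(T)\ge T_1.\tag{3.3}
$$

*Proof.* First, $\dot U$ has infinitely many zeros. Otherwise $U$ is eventually strictly monotone, and so tends to $0$. As $A>1$, the delay eventually exceeds $1$, and then $\frac{d}{dt}|U(t)|\le-|U(t-1)|$. Integrating gives $|U(t+1)|\le0$ for large $t$, a contradiction.

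Let $s_1<s_2<\cdots$ be these zeros and put $s_0=0$. They are alternately minima and maxima of $U$. By Lemma 3.1, $U$ is strictly monotone on $[\alpha_U(s_j),s_j]$ for $j\ge1$. Hence (2.3) shows that the minima are negative and the maxima are positive. We claim that

$$
U(s_j)>M_*\ \text{ for even }j,\qquad U(s_j)<m_*\ \text{ for odd }j.\tag{3.4}
$$

This holds for $j=0$. Suppose that it holds for an even $j$ but that $U(s_{j+1})\ge m_*$; the step from odd $j$ is symmetric. Take $v\in\mathcal B$ with $v(0)=m_*$, so that $v(\alpha_v(0))>0$. There is $t_0<0$ with $v(t_0)>0$ and $\dot v(t_0)\ge0$. Indeed, otherwise $v$ would be positive and decreasing on $(-\infty,\alpha_v(0)]$, and hence unbounded by (2.1).

Let $t_1$ be the first time after $t_0$ at which $v=U(s_{j+1})$. For $t\in[t_0,t_1]$ define $r(t)\in(s_j,s_{j+1}]$ by $U(r(t))=v(t)$. The continuous function $\dot v(t)-\dot U(r(t))$ is positive at $t_0$ and nonpositive at $t_1$, so it vanishes somewhere. Thus $U$ minus a translate of $v$ has a double zero. This contradicts Lemma 3.1 and proves (3.4).

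Since limits of translates of $U$ lie in $\mathcal B$, (3.4) gives $U(s_{2j})\to M_*$ and $U(s_{2j+1})\to m_*$. Every subsequential limit of $U(s_{2j}+\cdot)$ thus has value $M_*$ and derivative $0$ at time $0$. By Lemma 3.2 the whole sequence converges to a single $v\in\mathcal B$.

The gaps $s_{j+1}-s_j$ are bounded. Otherwise some limit $\tilde v$ of $U(s_{j+1}+\cdot)$ is monotone on $(-\infty,0]$, with $\tilde v(0)\in\{m_*,M_*\}$. It must tend to $0$ at $-\infty$, so it does not change sign on $(-\infty,0]$, contrary to (2.3).

Along a subsequence, therefore, $s_{2j+1}-s_{2j}\to T_1$ and $s_{2j+2}-s_{2j}\to T$. Then $v(\cdot+T)=v$ and $v(T_1)=m_*$. Finally, (3.3) follows from the monotonicity of $U$ between the $s_j$ and from $\alpha_U(s_{j+1})>s_j$. ∎

## 4. Global asymptotic stability for $\dot u(t)=\mu u(t)+\sigma u(t-a-cu(t))$

In this section $v\in\mathcal B$ is a nonconstant $T$-periodic solution. We write $\alpha=\alpha_v$, $w=\dot\alpha>0$ and $W=w\circ\alpha$. Define

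$$
z=\frac{w-1}{w+\kappa},\qquad Z=\frac{W-1}{W+\kappa},\qquad h(z)=\frac z{1-z},\qquad \Phi_k(z)=\int_0^z\frac{1+ks}{(1-s)^2}\,ds .
$$

Both $z$ and $Z$ take values in $(-1/\kappa,1)$. We regard them as functions of the new time

$$
\tau(t)=\xi(\alpha(t)),\qquad\text{where}\quad \xi(t)=\frac{\alpha(t)+\kappa t}{1+\kappa}.
$$

Since $\dot\tau>0$ and $\tau(t+T)=\tau(t)+T$, they are $C^1$ and $T$-periodic in $\tau$. A prime denotes $d/d\tau$, and $\langle\cdot\rangle$ denotes the mean over a period in $\tau$.

**Lemma 4.1.** *Let $S(\tau)=\tau+A+h(z(\tau))$ and $x=\Phi_\kappa(z)$. Then*

$$
Z\circ S=z,\qquad S'=\frac{1-Z}{1+\kappa z}>0,\qquad x'=-(\kappa z+Z).\tag{4.1}
$$

*Moreover, for every continuous function $g$ on $(-1/\kappa,1)$,*

$$
\langle g(Z)\rangle=\langle g(z)\rangle,\qquad\langle g(z)\,(\kappa z+Z)\rangle=0.\tag{4.2}
$$

*Proof.* From $t-\alpha=A+v$ and (2.1),

$$
\xi(t)-\tau(t)=A+\frac{v(\alpha(t))+\kappa v(t)}{1+\kappa}=A+\frac{w(t)-1}{1+\kappa}=A+h(z).
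$$

Thus $S(\tau(t))=\xi(t)=\tau(\alpha^{-1}(t))$, which gives $Z\circ S=z$. Also

$$
S'=\frac{\dot\xi}{\dot\tau}=\frac{w+\kappa}{w(W+\kappa)}=\frac{1-Z}{1+\kappa z}.
$$

Equating this with $S'=1+z'/(1-z)^2$ gives the formula for $x'$.

Substituting $S$ in the integral yields $\langle g(Z)\rangle=\langle g(z)(1+h(z)')\rangle$. Both $g(z)h(z)'$ and $g(z)x'$ are derivatives of periodic functions, and (4.2) follows. ∎

In particular, (4.2) gives $\langle z\rangle=\langle Z\rangle=0$. Put $\Pi(z)=(1-z)(1+\kappa z)$ and

$$
N^2=\langle z^2\rangle>0,\qquad P=\Big\langle\frac{z^3}{1-z}\Big\rangle,\qquad Q=\Big\langle\frac{z^4}{\Pi(z)}\Big\rangle>0,\qquad q=\frac Q{N^2}.
$$

We also define

$$
y=\Psi(Z),\qquad \Psi(z)=\int_0^z\frac{ds}{(1+\kappa s)^{1/2}(1-s)^2}.
$$

**Lemma 4.2 (Energy identities).**

$$
\langle x'^2\rangle=\omega^2N^2,\qquad \langle y'^2\rangle=\omega^2N^2+(1+\kappa^3)P-\kappa^3(1+\kappa)Q.\tag{4.3}
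$$

*Proof.* By (4.2), $N^2=\langle Z^2\rangle=\langle(x'+\kappa z)^2\rangle=\langle x'^2\rangle+\kappa^2N^2$, which is the first identity.

Next, $y\circ S=\Psi(z)$ and $\Psi(z)'=(1+\kappa z)^{-3/2}x'$. Hence

$$
\langle y'^2\rangle=\Big\langle\frac{(\Psi(z)')^2}{S'}\Big\rangle=\Big\langle\frac{x'^2}{(1+\kappa z)^2(1-Z)}\Big\rangle .
$$

Since $1-Z=1+\kappa z+x'$, the last integrand equals

$$
\frac1{1-Z}-\frac1{1+\kappa z}+\frac{x'}{(1+\kappa z)^2}.
$$

By (4.2) its mean is the mean of

$$
\frac1{1-z}-\frac1{1+\kappa z}=(1+\kappa)z+\omega^2z^2+(1+\kappa^3)\frac{z^3}{1-z}-\kappa^3(1+\kappa)\frac{z^4}{\Pi(z)}.
$$

This gives the second identity. ∎

For the next three lemmas we assume that $0.84\le\kappa<1$. Then

$$
0<\omega<0.543,\qquad \pi-\theta>2.56,\qquad\cot\theta>1.548.\tag{4.4}
$$

Let $\nu=2\pi/T$, $\rho=\nu/\omega$ and $\hat f_j=\langle fe^{-ij\nu\tau}\rangle$. For $f\in\{z,Z\}$ define $\delta_f\in[0,1]$ by $2|\hat f_1|^2=(1-\delta_f^2)N^2$, so that $\delta_f$ measures how far $f$ is from a sinusoid. Let $\delta=\min\{\delta_z,\delta_Z\}$.

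**Lemma 4.3.** *We have*

$$
\tfrac34\delta^2+\tfrac32\rho^2q\le1-\rho^2 .\tag{4.5}
$$

*In particular $\rho<1$.*

*Proof.* For $f\in\{z,Z\}$ and any $T$-periodic $C^1$ function $g$, Parseval's identity and the Cauchy-Schwarz inequality give

$$
\langle fg\rangle^2\le\langle g'^2\rangle\sum_{j\ne0}\frac{|\hat f_j|^2}{j^2\nu^2}\le\langle g'^2\rangle\,\frac{(1-\frac34\delta^2)N^2}{\nu^2}.
$$

With $\lambda=\min\{\omega^2,\ \nu^2/(1-\frac34\delta^2)\}$ it follows that

$$
\langle g'^2\rangle\ge\lambda\langle fg\rangle^2/N^2\ge\lambda\big(2\langle fg\rangle-N^2\big).\tag{4.6}
$$

Differentiation shows that

$$
\Phi_k(z)=z+\Big(1+\frac k2\Big)\frac{z^2}{1-z}+k\,r(z),\qquad r(z)=\frac12\int_0^z\frac{s^2\,ds}{(1-s)^2}.
$$

So $2\langle z\Phi_k(z)\rangle-N^2=N^2+(2+k)P+2kR$, where $R=\langle z\,r(z)\rangle\ge0$. Since $(1+\kappa s)^{-1/2}\ge1-\kappa s/2$, we also have

$$
\langle Zy\rangle=\langle z\Psi(z)\rangle\ge\langle z\Phi_{-\kappa/2}(z)\rangle.
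$$

Apply (4.6) to $(f,g)=(z,x)$ and to $(f,g)=(Z,y)$, and use (4.3). Writing

$$
G=\Big(\frac{\omega^2}\lambda-1\Big)N^2,\qquad B=\frac{1+\kappa^3}\lambda-2+\frac\kappa2,
$$

we obtain

$$
G\ge(2+\kappa)P+2\kappa R,\qquad G\ge-BP+\frac{\kappa^3(1+\kappa)}\lambda Q-\kappa R .
$$

Here $B>3$, because $\lambda\le\omega^2<0.3$. Multiply the first inequality by $B$ and the second by $2+\kappa$, and add. The term $P$, whose sign is unknown, cancels, and $R$ has a positive coefficient. Therefore

$$
\lambda(B+2+\kappa)\,G\ge\kappa^3(1+\kappa)(2+\kappa)\,Q.
$$

Now $\lambda(B+2+\kappa)\le1+\kappa^3+\frac32\kappa\omega^2=\frac12(1+\kappa)^2(2-\kappa)$, so

$$
G\ge\frac{2\kappa^3(2+\kappa)}{(1+\kappa)(2-\kappa)}\,Q\ge\frac32Q .
$$

For the last step, the fraction increases on $[0.84,1]$ and exceeds $1.57$ at $\kappa=0.84$.

Thus $G>0$, which forces $\lambda=\nu^2/(1-\frac34\delta^2)$. The inequality $G\ge\frac32Q$ is then (4.5). ∎

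The value of $A$ has played no part so far. It enters through the first Fourier coefficient of (4.1).

**Lemma 4.4.** *If (2.2) holds, then $\rho<2/3$.*

*Proof.* Suppose not. By Lemma 4.3, $\varepsilon=1-\rho$ lies in $(0,\frac13]$.

*Step 1: the first harmonic.* Write $\mathcal F[f]=\hat f_1$ and $H(z)=\int_0^ze^{-i\nu h(s)}ds$. Integrating by parts and substituting $S$ gives

$$
\mathcal F[Z]=\frac{\langle Z'e^{-i\nu\tau}\rangle}{i\nu}=\frac{\langle z'e^{-i\nu S}\rangle}{i\nu}=e^{-i\nu A}\mathcal F[H(z)].
$$

Since $S^{-1}(\tau)=\tau-A-h(Z(\tau))$, we likewise have $\mathcal F[z]=e^{i\nu A}\mathcal F[\overline{H(Z)}]$. Hence, by (4.1),

$$
\begin{aligned}
(\kappa+e^{-i\nu A})\,\mathcal F[z]&=-\mathcal F[x']-e^{-i\nu A}\mathcal F[H(z)-z],\\
(\kappa e^{i\nu A}+1)\,\mathcal F[Z]&=-\mathcal F[x']-\kappa e^{i\nu A}\mathcal F[\overline{H(Z)}-Z].
\end{aligned}\tag{4.7}
$$

Write $H(z)=z-\frac{i\nu}2z^2+E(z)$. From $|e^{-i\nu h(s)}-1+i\nu s|\le\nu s^2/(1-s)+\nu^2s^2/2$ we get

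$$
|E(z)|\le\nu|z|^3\int_0^1s^2\Big(\frac1{1-sz}+\frac\nu2\Big)ds\le0.88\,\frac{\nu|z|^3}{\sqrt{\Pi(z)}} .
$$

To check the second inequality, recall that $\nu<0.55$.

- For $z\ge0$ we have $\Pi(z)\le1-z^2\le(1-sz)^2/(1-s^2)$, which gives the constant $\pi/4+\nu/6<0.88$.
- For $z<0$ we have $\Pi(z)\le2$ and $1-sz\ge1$, which gives $\sqrt2(1+\nu/2)/3<0.88$.

Let $f\in\{z,Z\}$ be such that $\delta_f=\delta$. By the Cauchy-Schwarz inequality and (4.2),

$$
\sqrt2\,\langle|E(f)|\rangle\le\tfrac54\nu N\sqrt Q,\qquad|\mathcal F[f^2]|\le2\sum_{j\ge1}|\hat f_j||\hat f_{j+1}|\le\delta N^2 .
$$

Also $N^4\le Q\langle\Pi(z)\rangle=Q(1-\kappa N^2)$, so $N^2\le q$. Finally $\sqrt2|\mathcal F[x']|\le\omega N$ by (4.3). Inserting these bounds in the line of (4.7) for $f$ gives

$$
\Lambda\sqrt{1-\delta^2}\le1+\rho\Big(\delta\sqrt{q/2}+\tfrac54q\Big),\qquad\Lambda=\frac{|\kappa+e^{-i\nu A}|}\omega .\tag{4.8}
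$$

*Step 2: a lower bound for $\Lambda$.* By (2.2), $\nu A\le\pi-\theta-\beta$, where $\beta=\varepsilon(\pi-\theta)\in[2.56\varepsilon,\pi/3]$. Since $|\kappa+e^{-is}|$ decreases for $s\in[0,\pi]$,

$$
\Lambda^2\ge1+2\cot\theta\,\sin\beta+2\cot^2\theta\,(1-\cos\beta).
$$

We may replace $\beta$ by $2.56\varepsilon$ and $\cot\theta$ by $1.548$. The bounds $\sin\beta\ge\beta-\beta^3/6$ and $2(1-\cos\beta)\ge\beta^2-\beta^4/12$ then give, for $\varepsilon\le\frac13$,

$$
\Lambda^2\ge1+7.9\varepsilon+15.7\varepsilon^2-8.7\varepsilon^3-8.6\varepsilon^4\ge1+7.9\varepsilon+11.8\varepsilon^2\ge\big(1+\tfrac{11}3\varepsilon\big)^2 .
$$

*Step 3: the contradiction.* By (4.5) there is $\chi\in[0,\pi/2]$ with

$$
\tfrac34\delta^2=(1-\rho^2)\cos^2\chi,\qquad\tfrac32\rho^2q\le(1-\rho^2)\sin^2\chi .
$$

Since $1-\rho^2\le2\varepsilon$ and $(1-\rho^2)/\rho\le\frac52\varepsilon$, the right side of (4.8) is at most

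$$
1+\varepsilon\big(\tfrac43\sin\chi\cos\chi+\tfrac{25}{12}\sin^2\chi\big).
$$

On the other hand, $1-\delta^2=\sin^2\chi+\frac13(4\rho^2-1)\cos^2\chi$, and $\frac13(4\rho^2-1)\ge(1-\frac32\varepsilon)^2$ for $\varepsilon\le\frac13$. Concavity of the square root gives $\sqrt{1-\delta^2}\ge1-\frac32\varepsilon\cos^2\chi$. By Step 2, the left side of (4.8) is therefore at least

$$
1+\varepsilon\big(\tfrac13\cos^2\chi+\tfrac{11}3\sin^2\chi\big).
$$

Hence $\frac13\cos^2\chi+\frac{19}{12}\sin^2\chi\le\frac43\sin\chi\cos\chi$. This is impossible, because $4\cdot\frac13\cdot\frac{19}{12}>\frac{16}9$. ∎

**Lemma 4.5.** *If (2.2) holds and $v$ satisfies (3.3), then $\rho\ge2/3$.*

*Proof.* See Appendix A. ∎

We can now prove the main theorem.

**Theorem 4.6 (Global asymptotic stability).** *Let $a>0$, $c\ne0$ and $\sigma\le\mu<0$. Suppose that $\mu\le-4/a$ or $\sigma/\mu\le25/21$. Then the steady state of (1.1) is globally asymptotically stable if and only if $(\mu,\sigma)\in\overline{\Sigma_\star}$.*

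*Proof.* Outside $\overline{\Sigma_\star}$ the frozen-delay equation has a characteristic root with positive real part. The steady state is then unstable, by the principle of linearised instability for state-dependent DDEs (see [13]).

Now suppose that (2.2) holds. We first check that $\kappa\ge21/25=0.84$, which is immediate if $\sigma/\mu\le 25/21$. If $\mu\le-4/a$ and $\kappa<1$, then

$$
4\le a|\mu|=\kappa A\le(\pi-\theta)\cot\theta .
$$

The right side decreases with $\theta$ and is less than $3.98$ when $\cos\theta=0.84$. So $\kappa\ge0.84$ in this case too.

If $\mathcal B\ne\{0\}$, let $v$ be the periodic solution from Theorem 3.3. When $\kappa<1$, Lemmas 4.4 and 4.5 contradict each other. When $\kappa=1$, (4.3) makes $z$ constant, and $\langle z\rangle=0$ then contradicts $N>0$. Hence $\mathcal B=\{0\}$, and Lemma 2.4(B) completes the proof. ∎

## 5. Comparison of the stability regions

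Theorem 4.7 of [5] applies in sets denoted there by $\{P(1,0,k)<1\}$, for $k=1,2,3$. Table 1 compares their boundaries with the region of Theorem 4.6.

| Region | $\sigma$ at $\mu=-5$ | $\mu$ at $\sigma=-5$ | Stability |
|---|---|---|---|
| $\{P(1,0,1)<1\}$ | $-5.0674$ | $-4.9287$ | local |
| $\{P(1,0,2)<1\}$ | $-5.0676$ | $-4.9284$ | local |
| $\{P(1,0,3)<1\}$ | $-5.0678$ | $-4.9281$ | local |
| Theorem 4.6 | $-5.6606$ | $-4.2734$ | global, sharp |

*Table 1. Boundaries for $a=1$. The numbers are from [5, Tables 1 and 2], the last row being the boundary of $\Sigma_\star$.*

The difference grows as $\mu\to-\infty$. The explicit inequality for $k=1$ in [5] allows $|\sigma|-|\mu|$ up to about $2|\mu|e^{a\mu}$. Theorem 4.6 allows the full width of the wedge, which is asymptotic to $\pi^2/(2a^2|\mu|)$.

The basin of attraction also improves. For $a=c=1$ and $\mu=-5$, the ball in [5, Theorem 4.7] has radius less than $e^{-10}$. Theorem 4.6 covers every admissible initial function.

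For $-4/a<\mu<0$ the two approaches complement each other. There Theorem 4.6 applies only in the sector $\sigma/\mu\le25/21$, and the results of [5, 10] include points outside that sector.

## 6. Basins of attraction

It is natural to ask whether the basin of attraction contains all admissible functions throughout the wedge. The computations in [10] indicate that it does not. We prove this, and identify the threshold as $\mu\to0^-$.

**Theorem 6.1.** *Fix $a>0$, $c\neq0$ and $\sigma<0$.*

(A) *If $\sigma\ge-1/a$, the steady state is globally asymptotically stable for every $\mu\in[\sigma,0)$.*

(B) *If $\sigma<-1/a$, then for all $\mu<0$ sufficiently close to $0$, equation (1.1) has a nonconstant periodic solution.*

*Proof.* Part (A) is Lemma 2.4(B) and (C). For (B) we have $A>1$. By Lemma 2.4(B) and Theorem 3.3, it suffices to show that the solution $U$ of Section 3 does not tend to $0$ when $\kappa$ is small.

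Fix $\ell\in(1,A)$. Choose $B>A/(A-1)$ so large that

$$
\int_0^A\frac{ds}{\frac12+\min\{B,(B-1)s\}}\le A-\ell .
$$

Put $K=A+2B$ and let $\kappa\le\min\{1/(2A),(\ell-1)/K\}$. Write $\alpha=\alpha_U$. For $t\ge0$ we have

$$
w:=\dot\alpha=1+\kappa U+U\circ\alpha>0,\qquad w\ge\tfrac12+U\circ\alpha .
$$

Suppose first that $U(t_0)\le-\ell$. At the later time $t$ with $\alpha(t)=t_0$, the inequality $w>0$ gives $U(t)>(\ell-1)/\kappa\ge K$.

Suppose next that $U(t_0)\ge K$ with $t_0\ge0$. By (2.1), $U$ cannot stay above $B$ for all later times. Let $t_1>t_0$ be the first time at which $U=B$. Since $\dot U<1$, we have $U\ge B$ on $[t_0-A-B,t_1]$, and this interval contains $[\alpha(t_1),t_1]$.

Define $t_2$ by $\alpha(t_2)=t_1$. On $[t_1,t_2]$ we have $w\ge B$, so $\dot U\le1-B$ and $t_2-t_1\le(A+B)/B$. Hence $U(t_2)=t_2-t_1-A<0$. Thus $U$ has a zero $t_3\in(t_1,t_2)$, and

$$
U(t_3-s)\ge\min\{B,(B-1)s\}\qquad\text{for }0\le s\le A .
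$$

Define $t_4$ by $\alpha(t_4)=t_3$. Then

$$
t_4-t_3=\int_{t_3-A}^{t_3}\frac{d\alpha}{w}\le A-\ell,\qquad\text{so}\quad U(t_4)=t_4-t_3-A\le-\ell .
$$

Since $U(0)=A/\kappa\ge K$, the two steps alternate indefinitely, and $U$ does not tend to $0$. ∎

When $-\pi/(2a)\le\sigma<-1/a$, the parameters in (B) lie in $\Sigma_w$. The periodic solution then coexists with a locally exponentially stable steady state. So Theorem 4.6 is false without a restriction on $\mu$.

## 7. Conclusions

We have shown that for $\sigma\le\mu\le-4/a$ the Hopf curve is the exact boundary of global asymptotic stability for (1.1), and that the steady state is still globally stable on the curve. The proof uses averages over a period in place of pointwise derivative bounds, so steep fronts do not obstruct it. At the other end of the wedge, as $\mu\to0^-$, the threshold is $\sigma=-1/a$.

We have not determined the boundary for all $\mu\in(-4/a,0)$, and we add nothing in the cusp. The constant $4$ comes from the estimates in Lemmas 4.4 and 4.5, and we do not expect it to be optimal. The computations in [4, 10] show that the Hopf bifurcation changes criticality along the boundary of the wedge. It remains open whether global stability extends up to the Hopf curve wherever the bifurcation is supercritical.

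## Appendix A. An upper bound on the period

We prove Lemma 4.5, which says that $\omega T\le3\pi$. The idea is to compute the first moment of $|z|$ on each of its two arcs. All integrals below are with respect to $\tau$, and are over one period unless indicated.

Let $\tau_0=\tau(0)$, $\tau_1=\tau(T_1)$ and $\tau_2=\tau_0+T$. For $j=0,1$ put $I_j=[\tau_j,\tau_{j+1}]$ and $L_j=\tau_{j+1}-\tau_j$. By (3.3), $z$ vanishes at each $\tau_j$, and $(-1)^jz\ge0$ on $I_j$. Since $S(\tau(t))=\tau(\alpha^{-1}(t))$, (3.3) also gives $\tau_j+A=S(\tau_j)\le\tau_{j+1}$. Thus

$$
A\le L_j\le T-A .
$$

As $\langle z\rangle=0$, both arcs have the same mass $M=\int_{I_j}|z|>0$. On $S(I_j)=I_j+A$ we have $(-1)^jZ\ge0$, and substituting $S$ shows that $\int_{I_j+A}|Z|=M$.

So $z$ and $Z$ have the same sign on $J_j=[\tau_j+A,\tau_{j+1}]$, and opposite signs on the rest of $I_j$. With $J=J_0\cup J_1$, equation (4.1) gives on each $I_j$

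$$
|x|'=-\kappa|z|+|Z|-2|Z|\,\mathbf 1_J .\tag{A.1}
$$

In particular $|z|$ is nonincreasing on each $J_j$. Integrating (A.1) over a period gives

$$
\int_J|Z|=(1-\kappa)M .\tag{A.2}
$$

**The moment identity.** Let $s$ be the $T$-periodic function equal to $\tau-\tau_j$ on $I_j$, and let $h_1(z)=\int_0^zh\ge0$. Substituting $S$, and integrating by parts using $z(\tau_j)=0$, we find

$$
\int_{I_j+A}(\tau-\tau_j)|Z|=\int_{I_j}\big(s+A+h(z)\big)|z|\,\big(1+h(z)'\big)=AM+\int_{I_j}\big(s|z|+(-1)^jh_1(z)\big).
$$

On $I_j+A$ we have $s=\tau-\tau_j$ in $J_j$ and $s=\tau-\tau_j-L_j$ outside $J_j$. Summing over $j$ therefore gives

$$
\int s|Z|=\int s|z|+\int\operatorname{sgn}(z)h_1(z)-(T-2A)M+\sum_jL_j\int_{J_j}|Z| .
$$

Now multiply (A.1) by $s$ and integrate. The left side becomes $-\int|x|$, and we obtain

$$
(T-2A)M=\int\big(|x|+\operatorname{sgn}(z)h_1(z)\big)+(1-\kappa)\int s|z|+\sum_j\int_{J_j}(L_j-2s)|Z| .\tag{A.3}
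$$

We bound the three terms on the right, starting with the last.

**The third term.** On $J_j$ we have $L_j-2s\le T-3A$. By (A.2) this term is at most $(1-\kappa)(T-3A)M$.

**The second term.** We have $s\le A$ on $I_j\setminus J_j$, and $|z|$ is nonincreasing on $J_j$. Hence $\int_{I_j}s|z|\le\frac12(A+L_j)M$, and the term is at most $(1-\kappa)(A+T/2)M$.

**The first term.** On $I_1$ we have $|x|\le|z|$, so $I_1$ contributes at most $M$. On $I_0$ we have $h_1(z)\le x/5$, because $5z(1-z)\le1+\kappa z$. So $I_0$ contributes at most $\frac65\int_{I_0}x$.

The ratio $\Phi_\kappa(z)/z$ increases for $z>0$. Chebyshev's inequality for the measure $z\,d\tau$ on $I_0$, followed by the Cauchy-Schwarz inequality, gives

$$
\frac1M\int_{I_0}x\le\frac{\int_{I_0}xz}{\int_{I_0}z^2}\le\Bigg(\frac{\int_{I_0}x^2}{\int_{I_0}z^2}\Bigg)^{1/2}.
$$

Since $x$ vanishes at both ends of $I_0$, Wirtinger's inequality and (4.3) give $\int_{I_0}x^2\le(\omega L_0/\pi)^2\int z^2$.

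To compare the two arcs, take the convex function $g(z)=\max\{z,0\}^2$. It satisfies

$$
g(Z)\ge g(-\kappa z)+\frac{dg}{dz}(-\kappa z)\,(\kappa z+Z).
$$

Averaging and using (4.2) yields $\int_{I_0}z^2\ge\kappa^2\int_{I_1}z^2$. The first term in (A.3) is therefore at most

$$
\Big(1+\frac6{5\pi}\sqrt{1+\kappa^{-2}}\;\omega L_0\Big)M\le\big(1+0.6\,\omega(T-A)\big)M,
$$

where we used $\kappa\ge0.84$.

**Conclusion.** Substituting the three bounds in (A.3) gives

$$
\Big(\frac{3\kappa-1}2-0.6\,\omega\Big)T\le1+(2\kappa-0.6\,\omega)A .
$$

Both brackets are positive by (4.4). By (2.2), $\omega A\le\pi-\theta\le\pi-\omega$. If $\omega T>3\pi$, multiplying by $\omega$ would give

$$
\pi\big(\tfrac52\kappa-\tfrac32-1.2\,\omega\big)+\omega\,(2\kappa-1-0.6\,\omega)<0 .
$$

But for $\kappa\ge0.84$ and $\omega<0.543$ the left side is at least

$$
\pi(0.6-1.2\,\omega)+0.35\,\omega>1.88-3.42\,\omega>0 .
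$$

Hence $\omega T\le3\pi$, that is, $\rho\ge2/3$. ∎
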